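# The optimal order of the log-Sobolev constant under Dobrushin's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let μ be a probability measure on a finite product space. Suppose that its one-site conditional probabilities are at least α and that its Dobrushin matrix has operator norm at most 1−δ. Marton proved approximate tensorization of entropy and a logarithmic Sobolev inequality for μ, with constants of order $1/(\alpha\delta^2)$. We prove both with the constant $6\log(e/\alpha)/\delta$. We show that this order is optimal jointly in α and δ, even for the weaker modified log-Sobolev inequality. Our hypothesis is also weaker than Dobrushin's: we need only that the matrix of conditional maximal correlations has largest eigenvalue at most 1−δ. No Markov property or degree bound is assumed.

## 1. Introduction

### 1.1 Setting

Let $V$ be a set of $n$ sites, and let $X\sim\mu$ take values in a finite product $\prod_{i\in V}\Omega_i$. Functions are real-valued and defined on the support of μ. Their norms and inner products are those of $L^2(\mu)$. Put
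$$E_Sg=\mathbb E[g\mid X_{V\setminus S}],\qquad Q_i=I-E_i,\qquad d_i(g)=\|Q_ig\|,\qquad \mathcal E(g,h)=\sum_i\langle Q_ig,Q_ih\rangle .$$
Thus $\mathcal E/n$ is the Dirichlet form of the Gibbs sampler $\Gamma=\frac1n\sum_iE_i$. Write $\operatorname{Ent}f=\mathbb E[f\log f]-\mathbb Ef\log\mathbb Ef$. A subscript $i$ on Ent, Var or Cov means that $\mathbb E$ is replaced by $E_i$.

Let $C_{\rm LS}$, $C_{\rm AT}$, $C_{\rm MLS}$ be the least constants such that, for all $f>0$,
$$\operatorname{Ent}f\le C_{\rm LS}\,\mathcal E(\sqrt f,\sqrt f),\qquad \operatorname{Ent}f\le C_{\rm AT}\sum_i\mathbb E\operatorname{Ent}_if,\qquad \operatorname{Ent}f\le C_{\rm MLS}\,\mathcal E(f,\log f).$$
These are the log-Sobolev inequality, approximate tensorization of entropy, and the modified log-Sobolev inequality. For $f=d\nu/d\mu$, the second one reads
$$D(\nu\|\mu)\le C_{\rm AT}\sum_i\mathbb E_\nu D\big(\nu_i(\cdot\mid X_{V\setminus i})\,\|\,\mu_i(\cdot\mid X_{V\setminus i})\big),$$
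which is the inequality (∗) of Marton [1]. Jensen's inequality gives $\operatorname{Var}_i\sqrt f\le\operatorname{Ent}_if\le\operatorname{Cov}_i(f,\log f)$, so
$$C_{\rm MLS}\le C_{\rm AT}\le C_{\rm LS}.\tag{1}$$

Two definitions let us include hard constraints.

- μ is **α-bounded** if $\mu(X_i=x_i\mid X_S=x_S)\ge\alpha$ for every $x$ in the support, every $i$ and every $S\subseteq V\setminus i$.
- μ is **connected** if $\bigcap_{i\in S}\operatorname{Ran}E_i=\operatorname{Ran}E_S$ for every nonempty $S$. Equivalently, the Gibbs sampler is irreducible after conditioning on any set of coordinates.

A fully supported measure is connected. It is α-bounded with $\alpha=\min_{i,x}\mu_i(x_i\mid x_{V\setminus i})$, which is Marton's parameter.

We use two matrices with zero diagonal.

- The **Dobrushin matrix** $A$. Here $A_{ij}$ is the largest total variation distance between the laws of $X_i$ given two values of $X_{V\setminus i}$ that have positive probability and differ only at $j$. Its spectral radius is $\operatorname{spr}(A)$.
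- The **conditional maximal correlation matrix** ρ. Here $\rho_{ij}$ is the largest correlation between a function of $X_i$ and a function of $X_j$, over all conditionings of $X_{V\setminus\{i,j\}}$. A correlation involving a constant function counts as 0. This is the pairwise spectral influence matrix of Leake and Oveis Gharan [9].

One always has $\lambda_{\max}(\rho)\le\operatorname{spr}(A)\le\|A\|_2$; see Section 5.

### 1.2 Previous results

Marton [1, Theorem 2 and Corollary 2] proved that $\|A\|_2\le1-\delta$ implies
$$C_{\rm AT}\le\frac{2}{\alpha\delta^2},\qquad C_{\rm LS}\le\frac{4}{\alpha\delta^2}.\tag{2}$$
Götze, Sambale and Sinulis [2] improved the numerical constant. To my knowledge, the order in (2) is still the best known for general measures under this hypothesis. For instance, Marton's theorem is the one used in the recent work [3]. The related results fall into four groups.

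*Spectral gap.* Wu [4] proved $\operatorname{Var}g\le\delta^{-1}\mathcal E(g,g)$ when $\operatorname{spr}(A)\le1-\delta$. Leake and Oveis Gharan [9] derived spectral independence from the weaker condition $\lambda_{\max}(\rho)\le1-\delta$. The same Poincaré inequality is now known under that condition; see Chen and Liu [10, Theorem 1.2]. It gives mixing time $O(n^2\log(1/\alpha)/\delta)$.

*Bounded degree.* For spin systems on graphs of maximum degree Δ, spectral independence bounds $C_{\rm LS}$ in terms of α, δ and Δ [6, 7, 8].

*Other hypotheses.* Caputo, Menz and Tetali [5] proved approximate tensorization under a different weak dependence condition. Ising models can be treated through the spectrum of their interaction matrix [11]. Miao and Yin [12] obtain logarithmic dependence on a marginal bound from spectral stability of the field dynamics.

*Curvature.* If the column sums of $A$ are at most $1-\delta$ and μ has full support, then Γ has Ollivier curvature at least $\delta/n$. A conjecture of Salez and Youssef [13] would then give $C_{\rm LS}=O(\log(n/\alpha)/\delta)$. That conjecture fails for general Markov chains [14]. The entropy factorization theorem of Caputo and Salez [15] needs an additional sectional curvature hypothesis.

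### 1.3 New results

Call a matrix $R$ **admissible** for μ if it is symmetric, has zero diagonal, satisfies $R_{ij}\ge\rho_{ij}$, and $I-R$ is positive definite. By the Perron–Frobenius theorem $\|R\|_2<1$. Hence $(I-R)^{-1}=\sum_{m\ge0}R^m$ has nonnegative entries. Throughout,
$$K=6\log(e/\alpha).$$

**Theorem 1.** *Let μ be connected and α-bounded, and let $R$ be admissible for μ. Then, for every real function $g$,*
$$\operatorname{Ent}(g^2)\le K\sum_{i,j\in V}\big[(I-R)^{-1}\big]_{ij}\,d_i(g)\,d_j(g).\tag{3}$$

**Corollary 2.** *Let μ be connected and α-bounded. Suppose $\lambda_{\max}(\rho)\le1-\delta$ for some $\delta>0$. This holds in particular if $\operatorname{spr}(A)\le1-\delta$, and hence if $\|A\|_2\le1-\delta$. Then*
$$C_{\rm MLS}\le C_{\rm AT}\le C_{\rm LS}\le\frac{6\log(e/\alpha)}{\delta}.$$
*Moreover, $D(\nu\Gamma\|\mu)\le\big(1-\frac{\delta}{Kn}\big)D(\nu\|\mu)$ for all $\nu\ll\mu$. The Gibbs sampler is within total variation distance $\varepsilon\in(0,1)$ of μ after $\big\lceil\frac{Kn}{\delta}\log\frac{Kn}{\varepsilon^2}\big\rceil$ steps.*

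**Theorem 3.** *Let $0<\alpha\le\frac14$ and $0<\delta\le\frac12$. For all large $n$ there is a fully supported α-bounded measure on $\{0,1\}^n$ with $A_{ij}\le\frac{1-\delta}{n-1}$ for all $i\ne j$, and with*
$$C_{\rm MLS}\ge\frac{\log(1/\alpha)}{40\,\delta}.$$

Corollary 2 improves (2) in three ways:

1. The factor $1/\alpha$ becomes $\log(e/\alpha)$.
2. The factor $\delta^{-2}$ becomes $\delta^{-1}$.
3. The hypothesis is strictly weaker (see Section 7).

By Theorem 3, in its range of parameters, the worst case of each of the three constants lies between $\frac1{40}$ and $11$ times $\log(1/\alpha)/\delta$. This is so under the classical, operator norm, spectral radius and maximal correlation forms of Dobrushin's condition alike. Under the condition of [9], with α and δ fixed, the general mixing time bound improves from $O(n^2)$ to $O(n\log n)$.

### 1.4 Method

Inequality (3) is an entropy version of Kassabov's estimate for the distance to an intersection of subspaces [16]. In our setting his estimate reads $\operatorname{Var}g\le d(g)^{\mathsf T}(I-R)^{-1}d(g)$. We use his Schur complement induction, and Lemma 5 below is essentially his lemma on three subspaces. Otto and Reznikoff [17] also integrate out one coordinate at a time, for continuous spins. The other borrowed ingredients are Rothaus's lemma [18] and the trace argument behind Foster's theorem on effective resistances [19].

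Split $g=E_ig+Q_ig$. The first part is a function on the marginal system. Passing to that system lowers the quadratic form in (3) by $d_i(g)^2$.

The new step is the treatment of the second part, which is by conditioning. If we condition only on $X_i$, the resulting bound can use up the whole gain. We show that, for a well-chosen site $i$, conditioning on $X_i$ and on one further coordinate uses at most two thirds of it. The remaining third pays for the splitting and the conditioning.

## 2. Removing one site

In this section μ is connected and α-bounded, $R$ is admissible, and $n\ge2$. Let $W_j=\operatorname{Ran}Q_j$, and let $\Pi_{jk}$ be the orthogonal projection onto $W_j\cap W_k$.

**Lemma 4.** *For $j\ne k$ we have $\rho_{jk}=\|Q_kQ_j-\Pi_{jk}\|$. Equivalently, $\rho_{jk}$ is the least nonnegative constant such that*
$$\|Q_kw\|\le\rho_{jk}\|w\|\qquad\text{for all }w\in W_j\text{ with }w\perp W_j\cap W_k .$$

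*Proof.* The operators $E_j$, $E_k$ and $E_{\{j,k\}}$ act separately on each fibre obtained by fixing $X_{V\setminus\{j,k\}}$. On a fibre they project onto the functions of $X_k$, the functions of $X_j$, and the constants, respectively. Hence $\rho_{jk}=\|E_kE_j-E_{\{j,k\}}\|$.

For orthogonal projections $P,P'$, let $P\wedge P'$ be the projection onto the intersection of their ranges. Connectedness gives $E_{\{j,k\}}=E_j\wedge E_k$.

The norm of $PP'-P\wedge P'$ does not change when $P,P'$ are replaced by $I-P,I-P'$. Indeed, by Jordan's lemma the space is an orthogonal sum of irreducible common invariant subspaces of dimension one or two. On those of dimension one, both operators vanish. On those of dimension two, $P$ and $P'$ project onto lines at an angle $\theta\in(0,\pi/2)$, and both norms equal $\cos\theta$.

This proves the first statement. The second follows from $Q_kQ_j-\Pi_{jk}=Q_k(Q_j-\Pi_{jk})$. ∎

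Fix a site $i$ and let $V'=V\setminus i$. Listing $i$ last, write
$$I-R=\begin{pmatrix}N&-r\\-r^{\mathsf T}&1\end{pmatrix},\qquad \Sigma=N-rr^{\mathsf T},\qquad \sigma_j=\sqrt{1-r_j^2},\qquad \Lambda=\operatorname{diag}(\sigma_j)_{j\in V'},\tag{4}$$
where $r_j=R_{ij}$. The Schur complement Σ is positive definite and has diagonal entries $\sigma_j^2>0$. Define $R'$ by $I-R'=\Lambda^{-1}\Sigma\Lambda^{-1}$. Then $R'$ has zero diagonal, and
$$R'_{jk}=\frac{R_{jk}+r_jr_k}{\sigma_j\sigma_k}<1\qquad(j\ne k).$$
The strict inequality holds because $I-R'$ is positive definite.

Let μ′ be the law of $X_{V'}$. Mark with a prime the objects attached to μ′, and identify $L^2(\mu')$ with $\operatorname{Ran}E_i$. Then $E'_S$ is the restriction of $E_{S\cup\{i\}}$.

Let $U_j$ be the orthogonal complement of $W_i\cap W_j$ in $W_j$. Lemma 4 and Pythagoras' theorem give
$$\|Q_iw\|\le r_j\|w\|,\qquad\|E_iw\|\ge\sigma_j\|w\|\qquad(w\in U_j).\tag{5}$$
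We also have
$$W'_j=E_iW_j=E_iU_j.\tag{6}$$
For the first equality, note that $h\in\operatorname{Ran}E_i$ is orthogonal to $E_iW_j$ exactly when $h\perp W_j$. This means that $h$ lies in $\operatorname{Ran}E_i\cap\operatorname{Ran}E_j=\operatorname{Ran}E_{\{i,j\}}=\operatorname{Ran}E_j'$. The second equality holds because $E_i$ annihilates $W_i$.

**Lemma 5.** *The measure μ′ is connected and α-bounded, and $R'$ is admissible for it.*

*Proof.* The α-bound is inherited directly. Suppose $h\in\operatorname{Ran}E'_j$ for all $j\in S$. Then $h\in\operatorname{Ran}E_j$ for all $j\in S\cup\{i\}$, so $h\in\operatorname{Ran}E_{S\cup\{i\}}$. Hence μ′ is connected.

It remains to show $\rho'_{jk}\le R'_{jk}$, and we use Lemma 4 for μ′. Take $p\in W'_j$ orthogonal to $W'_j\cap W'_k$. By (6), $p=E_i\tilde w$ for some $\tilde w\in W_j$. Decompose
$$\tilde w=w+w_1+w_2,\qquad w_1\in W_j\cap W_i,\quad w_2\in W_j\cap W_k,$$
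where $w\in W_j$ is orthogonal to both of these intersections. Then $E_iw=p-p_0$, where $p_0=E_iw_2\in W'_j\cap W'_k$.

For $v\in U_k$, Lemma 4 and (5) give
$$|\langle E_iw,E_iv\rangle|\le|\langle w,v\rangle|+\|Q_iw\|\|Q_iv\|\le(R_{jk}+r_jr_k)\|w\|\|v\|\le R'_{jk}\|E_iw\|\|E_iv\|.$$
By (6), this says that $\|Q'_k(p-p_0)\|\le R'_{jk}\|p-p_0\|$. Now $Q_k'p_0=p_0$, and $p_0$ is orthogonal to both $p$ and $Q'_kp$. Therefore
$$\|Q'_kp\|^2+\|p_0\|^2\le(R'_{jk})^2\big(\|p\|^2+\|p_0\|^2\big).$$
Since $R'_{jk}<1$, we get $\|Q'_kp\|\le R'_{jk}\|p\|$. ∎

The next lemma divides the gradient of $g$ between $E_ig$ and $Q_ig$.

**Lemma 6.** *Let $h=E_ig$, $u=Q_ig$ and $t=\|u\|=d_i(g)$. For $j\in V'$ put $a_j=\|(Q_j-\Pi_{ij})g\|$ and $b_j=\|\Pi_{ij}g\|$. Then*
$$a_j^2+b_j^2=d_j(g)^2,\qquad \sigma_j\,d'_j(h)\le a_j+tr_j,\qquad d_j(u)\le b_j+tr_j .$$

*Proof.* The identity holds because $W_j$ is the orthogonal sum of $U_j$ and $W_i\cap W_j$.

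For $w\in U_j$, (5) gives
$$\langle h,E_iw\rangle=\langle g,w\rangle-\langle u,Q_iw\rangle\le(a_j+tr_j)\|w\|\le\frac{a_j+tr_j}{\sigma_j}\|E_iw\|.$$
By (6), $E_iw$ ranges over $W'_j$. This proves the first inequality.

Finally, $Q_iu=u$ and $\Pi_{ij}u=\Pi_{ij}g$. Hence $Q_ju=\Pi_{ij}g+(Q_jQ_i-\Pi_{ij})u$, and Lemma 4 gives the second inequality. ∎

## 3. Two entropy estimates

We use Rothaus's lemma ([18]; see also [20, Lemma 5.1.4]). On any probability space, if $\mathbb Eu=0$ and $c$ is a constant, then
$$\operatorname{Ent}\big((c+u)^2\big)\le\operatorname{Ent}(u^2)+2\,\mathbb Eu^2 .$$

**Lemma 7.** *(a) If $h=E_ig$ and $u=Q_ig$, then*
$$\operatorname{Ent}(g^2)\le\operatorname{Ent}(h^2)+\operatorname{Ent}(u^2)+2\|u\|^2.$$

*(b) If μ is α-bounded, then for every function $u$ and every $T\subseteq V$,*
$$\operatorname{Ent}(u^2)\le\mathbb E\operatorname{Ent}(u^2\mid X_T)+|T|\log(1/\alpha)\,\|u\|^2.$$

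*Proof.* Both parts use the chain rule $\operatorname{Ent}f=\mathbb E\operatorname{Ent}(f\mid X_S)+\operatorname{Ent}(\mathbb E[f\mid X_S])$.

(a) Rothaus's lemma, applied conditionally on $X_{V\setminus i}$, gives
$$\mathbb E\operatorname{Ent}_i(g^2)\le\mathbb E\operatorname{Ent}_i(u^2)+2\|u\|^2.$$
The functional Ent is convex and positively homogeneous, hence subadditive. Since $E_i(g^2)=h^2+E_i(u^2)$, we get
$$\operatorname{Ent}\big(E_i(g^2)\big)\le\operatorname{Ent}(h^2)+\operatorname{Ent}\big(E_i(u^2)\big).$$
Add the two inequalities.

(b) Every possible value of $X_T$ has probability at least $\alpha^{|T|}$. So $\phi=\mathbb E[u^2\mid X_T]$ satisfies $\phi\le\alpha^{-|T|}\mathbb E\phi$. It follows that $\operatorname{Ent}\phi\le|T|\log(1/\alpha)\,\mathbb E\phi$. ∎

## 4. Choosing the two sites

This section uses only that $R$ is symmetric and nonnegative with zero diagonal, that $I-R$ is positive definite, and that $n\ge2$. For $J\subseteq V$ let $R_J$ be the principal submatrix on $J$, and put
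$$F_J(x)=x_J^{\mathsf T}(I-R_J)^{-1}x_J,\qquad F_\emptyset=0.$$
These quadratic forms have nonnegative coefficients.

We need two standard block inversion formulas. First, in the notation (4), with the coordinate at $i$ written last,
$$F_V(x,t)=t^2+(x+tr)^{\mathsf T}\Sigma^{-1}(x+tr).\tag{7}$$
Second, let a positive definite matrix have inverse $G$. After its $i$-th row and column are deleted, its inverse has entries
$$G_{jk}-G_{ji}G_{ik}/G_{ii}.\tag{8}$$

**Lemma 8.** *Put $B^{(i)}=(I-R_{V\setminus i})^{-1}$. There is a site $i$ such that*
$$\sum_{k\ne i}R_{ik}\sqrt{B^{(i)}_{kk}}\le\sqrt2 .\tag{9}$$

*Proof.* Let $G=(I-R)^{-1}$ and $z=G\mathbf 1$. Then $z_i\ge1$ and $\sum_kR_{ik}z_k=z_i-1$. Let $(\mathbf e_i)$ be the standard basis, and put $v_{ik}=\mathbf e_i/z_i-\mathbf e_k/z_k$. Comparing entries shows that
$$I-R=\frac12\sum_i\sum_{k\ne i}R_{ik}z_iz_k\,v_{ik}v_{ik}^{\mathsf T}+\operatorname{diag}(1/z_i).\tag{10}$$
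By (8),
$$v_{ik}^{\mathsf T}Gv_{ik}\ge z_k^{-2}\min_{s\in\mathbb R}\,(\mathbf e_k-s\mathbf e_i)^{\mathsf T}G(\mathbf e_k-s\mathbf e_i)=z_k^{-2}B^{(i)}_{kk}.$$
Multiply (10) by $G$ and take the trace. This gives
$$n\ge\frac12\sum_i\sum_{k\ne i}R_{ik}\frac{z_i}{z_k}B^{(i)}_{kk}.$$
So for some $i$ the inner sum is at most 2. For this $i$, the Cauchy–Schwarz inequality gives
$$\Big(\sum_{k\ne i}R_{ik}\sqrt{B^{(i)}_{kk}}\Big)^2\le\Big(\sum_{k\ne i}R_{ik}\frac{z_k}{z_i}\Big)\Big(\sum_{k\ne i}R_{ik}\frac{z_i}{z_k}B^{(i)}_{kk}\Big)\le1\cdot2.\qquad∎$$

**Lemma 9.** *Let $i$ satisfy (9), and use the notation (4). For every $b\in\mathbb R^{V'}$ and $t\in\mathbb R$ there is a site $k\in V'$ such that*
$$F_{V\setminus\{i,k\}}(b+tr)\le F_V(b,0)+\tfrac23t^2 .$$

*Proof.* Put
$$B=B^{(i)}=N^{-1},\qquad x=b+tr,\qquad y=Bx,\qquad s=r^{\mathsf T}y.$$
Then $b^{\mathsf T}y=x^{\mathsf T}Bx-ts$ and $y^{\mathsf T}\Sigma y=x^{\mathsf T}Bx-s^2$. By (7) and the positive definiteness of Σ,
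$$F_V(b,0)=b^{\mathsf T}\Sigma^{-1}b\ge2b^{\mathsf T}y-y^{\mathsf T}\Sigma y=x^{\mathsf T}Bx-2ts+s^2.\tag{11}$$

Choose $k\in V'$ to maximize $y_k^2/B_{kk}$, and call the maximum $m$. By (9),
$$|s|\le\sqrt m\sum_{j\in V'}r_j\sqrt{B_{jj}}\le\sqrt{2m}.$$
Apply (8) to $N$, deleting the index $k$. This gives
$$F_{V\setminus\{i,k\}}(x)=x^{\mathsf T}Bx-\frac{y_k^2}{B_{kk}}\le x^{\mathsf T}Bx-\frac{s^2}2 .$$
Together with (11),
$$F_{V\setminus\{i,k\}}(x)\le F_V(b,0)+2ts-\tfrac32s^2\le F_V(b,0)+\tfrac23t^2.\qquad∎$$

## 5. Proofs of the upper bounds

### Proof of Theorem 1

Fix α and put $L=\log(1/\alpha)$, so that $K=6(1+L)$. We prove $\operatorname{Ent}(g^2)\le K\,F_V(d(g))$ by induction on $n$, for all μ, $R$ and $g$ at once.

For $n=0$ both sides vanish. For $n=1$ the function $E_ig$ is constant, and Lemma 7 with $T=V$ gives $\operatorname{Ent}(g^2)\le(2+L)\,d_i(g)^2$.

Let $n\ge2$. Choose $i$ by Lemma 8, and define $h,u,t,a,b$ as in Lemma 6.

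**Step 1: the function $h$.** By Lemma 5, the induction hypothesis applies to μ′ and $R'$. We have $(I-R')^{-1}=\Lambda\Sigma^{-1}\Lambda$. The matrix $\Sigma^{-1}$ is a principal submatrix of $(I-R)^{-1}$, so its entries are nonnegative. Lemma 6 and (7) therefore give
$$\operatorname{Ent}(h^2)\le K\,(a+tr)^{\mathsf T}\Sigma^{-1}(a+tr)=K\big(F_V(a,t)-t^2\big).\tag{12}$$

**Step 2: the function $u$.** Choose $k$ by Lemma 9 for these $b$ and $t$. Put $T=\{i,k\}$ and $J=V\setminus T$. For each possible value τ of $X_T$, let $\mu^\tau$ be the conditional law of $X_J$. Directly from the definitions, $\mu^\tau$ is connected and α-bounded, and $R_J$ is admissible for it.

For $j\in J$, let $d_j^\tau(u)$ be the quantity $d_j$ of $u(\tau,\cdot)$ under $\mu^\tau$. Averaging over the law of $X_T$ gives $\mathbb E_\tau\big[d^\tau_j(u)^2\big]=d_j(u)^2$. By Cauchy–Schwarz,
$$\mathbb E_\tau\big[d^\tau_j(u)\,d^\tau_l(u)\big]\le d_j(u)\,d_l(u)\qquad(j,l\in J).$$
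The induction hypothesis, the nonnegativity of the coefficients of $F_J$, and Lemma 6 now yield
$$\mathbb E\operatorname{Ent}(u^2\mid X_T)\le K\,\mathbb E_\tau F_J\big(d^\tau(u)\big)\le K\,F_J\big(d(u)\big)\le K\,F_J(b+tr).$$
By Lemma 7(b) and Lemma 9,
$$\operatorname{Ent}(u^2)\le K\big(F_V(b,0)+\tfrac23t^2\big)+2Lt^2.\tag{13}$$

**Step 3: adding the two bounds.** Insert (12) and (13) into Lemma 7(a):
$$\operatorname{Ent}(g^2)\le K\big(F_V(a,t)+F_V(b,0)\big)+\big(2+2L-\tfrac K3\big)t^2 .$$
The last term is zero by the choice of $K$.

Set $a_i=t$ and $b_i=0$. Then $a_j^2+b_j^2=d_j(g)^2$ for every $j\in V$. Hence $a_ja_l+b_jb_l\le d_j(g)\,d_l(g)$ for all $j,l\in V$. Since $F_V$ has nonnegative coefficients,
$$F_V(a,t)+F_V(b,0)\le F_V\big(d(g)\big).$$
This completes the induction. ∎

### Proof of Corollary 2

The comparison $\lambda_{\max}(\rho)\le\operatorname{spr}(A)$ appears in [9]; we include a proof. Suppose $\rho_{ij}>0$, and condition on a value of $X_{V\setminus\{i,j\}}$ that attains it. Then $\rho_{ij}^2$ is an eigenvalue, with a nonconstant eigenfunction, of the map
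$$\phi(X_i)\mapsto\mathbb E\big[\,\mathbb E[\phi(X_i)\mid X_j]\;\big|\;X_i\big].$$
The two conditional expectations multiply the oscillation of a function by at most $A_{ij}$ and $A_{ji}$, respectively. Hence $\rho_{ij}\le\sqrt{A_{ij}A_{ji}}$.

For a closed walk γ of length $2m$, let $A(\gamma)$ be the product of the entries of $A$ along γ, and let $\bar\gamma$ be the reversed walk. By Cauchy–Schwarz,
$$\lambda_{\max}(\rho)^{2m}\le\operatorname{tr}\rho^{2m}\le\sum_\gamma\sqrt{A(\gamma)A(\bar\gamma)}\le\operatorname{tr}A^{2m}\le n\operatorname{spr}(A)^{2m}.$$
Taking $2m$-th roots and letting $m\to\infty$ proves the comparison.

Now apply Theorem 1 with $R=\rho$. Since $I-\rho\succeq\delta I$ and $\sum_id_i(g)^2=\mathcal E(g,g)$, we get $C_{\rm LS}\le K/\delta$. The other two bounds follow from (1).

For $f=d\nu/d\mu$, convexity and the chain rule give
$$D(\nu\Gamma\|\mu)\le\frac1n\sum_i\operatorname{Ent}(E_if)=\operatorname{Ent}f-\frac1n\sum_i\mathbb E\operatorname{Ent}_if\le\Big(1-\frac\delta{Kn}\Big)D(\nu\|\mu).$$
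Every point of the support has mass at least $\alpha^n$, so $D(\nu\|\mu)\le n\log(1/\alpha)\le Kn$. Pinsker's inequality then gives the mixing bound. ∎

## 6. Proof of Theorem 3

**The measure.** Let $\ell(s)=\log\frac s{1-s}$, and define
$$p(s)=\max\Big\{\alpha,\ (1-\delta)\min\{s,\tfrac12\}-\frac\delta8\Big\},\qquad0\le s\le1 .$$
The function $p$ is $(1-\delta)$-Lipschitz and takes values in $[\alpha,\frac12]$. For $x\in\{0,1\}^n$ with $|x|$ ones, put
$$\mu(x)=\frac1{Z_n}\exp\sum_{l=0}^{|x|-1}\ell\Big(p\Big(\frac l{n-1}\Big)\Big).$$
If the coordinates other than $i$ contain $l$ ones, then $X_i=1$ with conditional probability $p(l/(n-1))$. Hence μ is α-bounded and $A_{ij}\le(1-\delta)/(n-1)$.

Let $\nu_m$ be the product of $n$ Bernoulli($m$) laws. We test the modified log-Sobolev inequality on $f=d\nu_{1/2}/d\mu$.

**The entropy.** For $0<m<1$, the law of large numbers and the convergence of Riemann sums give
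$$\frac{D(\nu_m\|\mu)-\log Z_n}n\longrightarrow\Phi(m):=m\log m+(1-m)\log(1-m)-\int_0^m\ell(p(s))\,ds .$$
We have $\Phi'(s)=\ell(s)-\ell(p(s))$ and $\ell'(w)\ge1/w$. Also $p(s)\le s$ on $[\alpha,\frac12]$. Since $D(\nu_\alpha\|\mu)\ge0$,
$$\liminf_{n\to\infty}\frac{\operatorname{Ent}f}n\ge\Phi(\tfrac12)-\Phi(\alpha)\ge\int_\alpha^{1/2}\!\!\int_{p(s)}^s\frac{dw}w\,ds .$$
The domain of integration contains every pair $(s,w)$ with $\alpha\le w\le\frac7{16}$ and $w\le s\le w+\frac\delta8$. Indeed, such a pair has $s\le\frac12$ and $p(s)\le\max\{\alpha,s-\frac\delta8\}\le w$. Therefore
$$\liminf_{n\to\infty}\frac{\operatorname{Ent}f}n\ge\frac\delta8\log\frac7{16\alpha}\ge\frac\delta{20}\log\frac1\alpha.\tag{14}$$
The last step uses $\alpha\le\frac14$ and $\log\frac{16}7\le\frac35\log4$.

**The Dirichlet form.** Let $P_i=p\big(\frac1{n-1}\sum_{j\ne i}X_j\big)$. Given $X_{V\setminus i}$, the ratio $f/E_if$ equals $1/(2P_i)$ when $X_i=1$, and $1/(2(1-P_i))$ when $X_i=0$. It follows that
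$$\mathcal E(f,\log f)=\sum_i\mathbb E_{\nu_{1/2}}\big[(P_i-\tfrac12)\,\ell(P_i)\big].$$
Put $\eta=\frac12-p(\frac12)$, so that $0\le\eta\le\frac58\delta\le\frac5{16}$. The function $\eta\mapsto\log\frac{1+2\eta}{1-2\eta}$ is convex on $[0,\frac12)$ and vanishes at 0. At $\frac5{16}$ it equals $\log\frac{13}3<\frac32$. So by the law of large numbers,
$$\lim_{n\to\infty}\frac{\mathcal E(f,\log f)}n=\eta\log\frac{1+2\eta}{1-2\eta}\le\frac{24}5\eta^2\le\frac{15}8\delta^2 .\tag{15}$$

Dividing (14) by (15) gives
$$\liminf_{n\to\infty}C_{\rm MLS}\ge\frac{2\log(1/\alpha)}{75\,\delta}>\frac{\log(1/\alpha)}{40\,\delta}.\qquad∎$$

## 7. Examples and remarks

**Proper colourings.** Let μ be uniform on the proper $q$-colourings of a graph of maximum degree $\Delta\ge1$, with $q>2\Delta$. Then
$$\log q\le C_{\rm LS}\le6\,(2+\log q)\,\frac{q-\Delta}{q-2\Delta}.$$
So for $q\ge(2+\varepsilon)\Delta$ the log-Sobolev constant has order exactly $\log q$, uniformly over all graphs and degrees. The bound (2) is of order $q$ here.

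For the upper bound, μ is connected because $q\ge\Delta+2$. At least $q-\Delta$ colours are always available at a vertex. Hence $A_{ij}\le1/(q-\Delta)$ on edges, while $A_{ij}=0$ otherwise, and we may take $\delta=(q-2\Delta)/(q-\Delta)$. Next, fix a conditioning and a colour $c$ that is feasible at an unconditioned vertex $v$. Each unconditioned neighbour of $v$ has colour $c$ with probability at most $1/(q-\Delta)$, given all other colours. So $X_v=c$ has probability at least
$$\frac1q\Big(1-\frac1{q-\Delta}\Big)^\Delta\ge\frac1{eq},$$
and Corollary 2 applies with $\alpha=1/(eq)$.

For the lower bound, take $g=\mathbf 1\{X_v=c\}$. Then $\operatorname{Ent}(g^2)=q^{-1}\log q$ and $\mathcal E(g,g)\le q^{-1}$.

**The hypothesis is strictly weaker than Dobrushin's.** Examples with hard constraints are given in [9]. Here is one with full support. Let $H$ be the $q\times q$ Sylvester–Hadamard matrix, which is symmetric and has first row all ones. On a Δ-regular graph let
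$$\mu(x)\propto\prod_{\{i,j\}\text{ an edge}}\big(1+\tfrac12H_{x_ix_j}\big).$$
Give all neighbours of $i$ the first spin, and then change one of them. This shows $A_{ij}\ge\frac14$ on edges, so $\operatorname{spr}(A)\ge\Delta/4$.

Given the other spins, two adjacent spins have law $\pi(a,b)=\phi(a)\psi(b)(1+\frac12H_{ab})/Z$. Here φ and ψ are probability vectors with entries at most $3^{\Delta-1}/q$. The marginals satisfy $\pi_1\ge\phi/(2Z)$ and $\pi_2\ge\psi/(2Z)$. Since $\|H\|_2=\sqrt q$, the matrix $\pi(a,b)/\sqrt{\pi_1(a)\pi_2(b)}$ is within $3^{\Delta-1}/\sqrt q$ of a rank-one matrix in operator norm. Its second singular value is the maximal correlation. Non-adjacent spins are conditionally independent. Hence $\lambda_{\max}(\rho)\le\Delta3^{\Delta-1}/\sqrt q$.

For large $q$, Corollary 2 therefore applies with $\delta=\frac12$, although $\operatorname{spr}(A)$ can be arbitrarily large.

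**The meaning of α when μ has zeros.** Marton defines α through the one-site conditional probabilities on the support. Her proof applies this bound to marginals of conditioned measures, which is our α-boundedness. The two notions agree for fully supported measures.

With zeros, a logarithmic bound needs the stronger notion. Take the hard-core model with fugacity $\lambda=1/(2\sqrt\Delta)$ on a star with Δ leaves. Then $\|A\|_2\le\frac12$, and all nonzero one-site conditional probabilities are at least $\lambda/(1+\lambda)$. But the indicator that the centre is occupied gives $C_{\rm LS}\ge\Delta\log(1+\lambda)$, which has order $1/\lambda$.

**The total variation form.** Marton also bounds $D(\nu\|\mu)$ by $\frac4{\alpha\delta^2}\sum_i\mathbb E_\nu\mathrm{TV}_i^2$, where $\mathrm{TV}_i$ is the total variation distance between the conditional laws of $X_i$ under ν and μ. Bounding the Hellinger distance by the $\chi^2$ distance gives $d_i(\sqrt f)^2\le\frac2\alpha\mathbb E_\nu\mathrm{TV}_i^2$. So Corollary 2 gives this form with constant $12\log(e/\alpha)/(\alpha\delta)$. This is better in δ but worse by a logarithm in α, and no optimality is claimed for it.

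## References

1. K. Marton, *Logarithmic Sobolev inequalities in discrete product spaces: a proof by a transportation cost distance*, arXiv:1507.02803. Journal version: Combin. Probab. Comput. 28 (2019).
2. F. Götze, H. Sambale, A. Sinulis, *Higher order concentration for functions of weakly dependent random variables*, arXiv:1801.06348.
3. Z. Chen, Z. Chen, X. Zhang, *Discrete isoperimetric inequalities via curvature*, arXiv:2609.24687.
4. L. Wu, *Poincaré and transportation inequalities for Gibbs measures under the Dobrushin uniqueness condition*, Ann. Probab. 34 (2006).
5. P. Caputo, G. Menz, P. Tetali, *Approximate tensorization of entropy at high temperature*, Ann. Fac. Sci. Toulouse Math. 24 (2015), 691–716.
6. Z. Chen, K. Liu, E. Vigoda, *Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion*, STOC 2021.
7. A. Blanca, P. Caputo, Z. Chen, D. Parisi, D. Štefankovič, E. Vigoda, *On mixing of Markov chains: coupling, spectral independence, and entropy factorization*, arXiv:2103.07459.
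8. K. Liu, *From coupling to spectral independence and blackbox comparison with the down-up walk*, arXiv:2103.11609.
9. J. Leake, S. Oveis Gharan, *Trickle-down theorems via C-Lorentzian polynomials II: pairwise spectral influence and improved Dobrushin's condition*, arXiv:2510.06549.
10. X. Chen, K. Liu, *Spectral gap of down-up walks via trickle-down: a simplified and sharpened analysis*, arXiv:2609.19514.
11. R. Bauerschmidt, T. Bodineau, *A very simple proof of the LSI for high temperature spin systems*, J. Funct. Anal. 276 (2019).
12. T. Miao, Y. Yin, *Sampling matchings in near-linear time*, arXiv:2609.21936.
13. J. Salez, P. Youssef, *Intrinsic regularity in the discrete log-Sobolev inequality*, arXiv:2503.02793.
14. F. Münch, *A counterexample to a conjecture by Salez and Youssef*, arXiv preprint (2025).
15. P. Caputo, J. Salez, *Entropy factorization via curvature*, arXiv:2407.13457.
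16. M. Kassabov, *Subspace arrangements and property T*, Groups Geom. Dyn. 5 (2011); arXiv:0911.1983.
17. F. Otto, M. Reznikoff, *A new criterion for the logarithmic Sobolev inequality and two applications*, J. Funct. Anal. 243 (2007).
18. O. Rothaus, *Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities*, J. Funct. Anal. 64 (1985).
19. R. M. Foster, *The average impedance of an electrical network*, Reissner Anniversary Volume (1949).
20. D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
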